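# Hypercomplex Integrable Systems in 4N Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that hypercomplex geometry in dimension $4N$ is governed by $2N-1$ commuting Lax flows in Cauchy–Kovalevskaya form. Their initial datum is an arbitrary real-analytic framing of a $(2N+1)$-manifold. The solutions converge, every hypercomplex structure arises locally from one of them, and a normal form displays the $4N^2$ free functions. For hyperKähler metrics the datum is a triple of closed two-forms subject only to an open condition, and the flows are Hamiltonian. A closed oriented manifold carries such data precisely when it is parallelizable. For quaternionic Kähler metrics the free datum is an $SO(3)$ connection.

## 1 Introduction

A hyperKähler or hypercomplex manifold can be presented by its twistor space or by field equations. In four dimensions the field equations are remarkably simple. Ashtekar, Jacobson and Smolin [AJS] found that Nahm's equations for divergence-free vector fields on a three-manifold generate the hyperKähler metrics, and Mason and Newman [MN] gave a covariant version. Without the divergence condition one obtains hypercomplex structures, as in the work of Joyce [J] and Hitchin [H1].

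Grant and Strachan [GS] treated these equations as an integrable system. They proved that a frame obeying three bracket relations defines a hypercomplex structure, put the equations in evolution form, and gave a formal solution depending on four functions of three variables. They presented this for a subclass of structures. Dunajski [D] showed that every four-dimensional hypercomplex structure locally has such a frame.

Grant and Strachan expected much of their approach to extend to dimension $4N$. Lax equations are available there [W, T], but they impose $3N(2N-1)$ relations on $4N$ vector fields. For $N>1$ they are overdetermined, and data on a hypersurface must satisfy constraints. Cartan–Kähler theory shows that hyperKähler and quaternionic Kähler metrics depend on $2N$ functions of $2N+1$ variables [Br1], without supplying an explicit evolution system. Devchand and Spiro [DS] parametrize hyperKähler germs by prepotentials on an auxiliary harmonic space. Bielawski [Bi] used Nahm's equations for vector fields to describe a special family of $SO(3)$-invariant hypercomplex structures.

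The closest result is due to Marchiafava, Ornea and Pantilie [MOP]. They embed every real-analytic CR quaternionic manifold in a unique germ of a quaternionic manifold, and note that their integrability condition is empty in dimension $2N+1$. Their twistor argument produces neither field equations nor a metric. A metric version for hypersurfaces appears in [MP].

The system studied here is

$$
\frac{\partial L}{\partial t_k}=[B_k,L],\qquad L=\sum_{j=0}^{2N}\lambda^jX_j,\qquad B_k=\sum_{j\ge k}\lambda^{j-k}X_j,\qquad 1\le k\le 2N-1, \tag{1}
$$

where the $X_j$ frame a manifold of dimension $2N+1$. Each equation is determined, and there are no constraints. We prove the following, for every $N$.

* The system (1) is equivalent to the hypercomplex equations, and gives their convergent general solution (Theorem 3.1).
* Every real-analytic triple of closed two-forms satisfying an open condition evolves under (1) into a unique hyperKähler metric (Theorem 3.2). These flows are Hamiltonian (Proposition 3.3).
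* Every closed parallelizable $(2N+1)$-manifold carries such triples, with arbitrary periods (Theorem 3.3).

The Appendix solves the corresponding initial value problem for quaternionic Kähler metrics.

The bare existence and uniqueness of a hypercomplex extension could be deduced from [MOP], and is not claimed as new. The new results are its description by commuting flows and the metric theorems for $N>1$. The algebra of (1) is the Adler–Kostant–Symes construction [AvM]. Section 2 sets up the geometry, and section 3 solves the equations.

## 2 Geometrical Description

### 2.1 Hypercomplex geometry

Put $n=2N$. Vector fields and forms are complex-valued unless called real, and "analytic" means real-analytic. Structures near a submanifold $Y$ are understood as germs along $Y$.

Let $(M,I,J,K)$ be hypercomplex of dimension $2n$. Label its sphere of complex structures so that $I_\lambda$ has $(0,1)$-space

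$$
\mathcal D_\lambda=\{v-\lambda Jv:\ v\in T^{0,1}_I\},\qquad \mathcal D_\infty=T^{1,0}_I .
$$

Then $\overline{\mathcal D_\lambda}=\mathcal D_{-1/\bar\lambda}$. We use the following standard facts [S, HKLR]. The twistor space $M\times\mathbb{CP}^1$ is a complex manifold, fibred holomorphically over $\mathbb{CP}^1$, with real structure $\lambda\mapsto-1/\bar\lambda$. The lines $\{x\}\times\mathbb{CP}^1$ have normal bundle $T_cM/\mathcal D_\lambda\cong\mathcal O(1)^n$. By Kodaira's theorem [K], every real section sufficiently near such a line is another one. The manifold $M$ and the tensors $I,J,K$ are analytic.

A **Lax frame** on a $2n$-manifold is a frame $a_j,b_j$ $(0\le j<n)$ of the complexified tangent bundle satisfying

$$
[D_i,D_j]=0\quad\text{for all }\lambda,\qquad D_j=a_j-\lambda b_j, \tag{2}
$$

$$
\bar a_j=(-1)^{j+1}b_{n-1-j},\qquad \bar b_j=(-1)^ja_{n-1-j}. \tag{3}
$$

For $N=1$ these are the relations of [GS]. Define

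$$
Ia_j=-ia_j,\qquad Ib_j=ib_j,\qquad Ja_j=b_j,\qquad Jb_j=-a_j,\qquad K=IJ .
$$

These endomorphisms obey the quaternion relations, and they are real by (3). The $D_j$ span $\mathcal D_\lambda$, so (2) and the Newlander–Nirenberg theorem make the manifold hypercomplex.

A Lax frame is **normalised** by functions $t_1,\dots,t_{n-1}$ if

$$
a_jt_k=\delta_{jk},\qquad b_jt_k=\delta_{j+1,k},\qquad \bar t_k=(-1)^{k+1}t_{n-k}. \tag{4}
$$

Thus $t$ is a submersion to a real vector space of dimension $n-1$. With the convention $b_{-1}=a_n=0$, the vector fields

$$
X_j=b_{j-1}-a_j,\qquad 0\le j\le n,
$$

frame the level sets of $t$ and satisfy

$$
\bar X_j=(-1)^jX_{n-j}. \tag{5}
$$

A complex frame obeying (5) will be called a **framing**, and identified with the polynomial $L=\sum\lambda^jX_j$. Taking real and imaginary parts shows that this is the same as an ordinary real framing.

Summing the $D_j$ gives a second basis of $\mathcal D_\lambda$ for finite $\lambda$:

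$$
P_k=\sum_{j\ge k}\lambda^{j-k}D_j=b_{k-1}-B_k,\qquad 0\le k<n. \tag{6}
$$

Here $B_0=L$, so $P_0=-L$.

### 2.2 Cauchy surfaces

Call an $(n+1)$-dimensional real subspace $U\subset\mathbb H^N$ **generic** if $U+I_\lambda U=\mathbb H^N$ for every $\lambda$. Equivalently, $U_c\to\mathbb H^N_c/\mathcal D_\lambda$ is always onto. This is an open condition. A **Cauchy surface** in $M$ is an $(n+1)$-dimensional submanifold with generic tangent spaces. A framing of it is **adapted** if $L(\lambda)\in\mathcal D_\lambda$ for all $\lambda$.

By (6), the level sets of a normalised Lax frame are Cauchy surfaces with adapted framings. Constant frames on $\mathbb H^N$ therefore show that generic subspaces exist. The next two lemmas are adapted from [MOP].

**Lemma 2.1.** *If $U$ is generic, the lines $U_c\cap\mathcal D_\lambda$ are spanned by a polynomial $L(\lambda)$ of degree $n$ whose coefficients form a basis of $U_c$ and satisfy (5). It is unique up to a real factor.*

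**Proof.** The kernel of the surjection $U_c\otimes\mathcal O\to\mathcal O(1)^n$ is a line bundle of degree $-n$. This gives $L$ up to a complex factor. The dual sequence is

$$
0\to\mathcal O(-1)^n\to U_c^*\otimes\mathcal O\to\mathcal O(n)\to0 .
$$

Since $\mathcal O(-1)$ has no cohomology, $\phi\mapsto\phi(L)$ is an isomorphism $U_c^*\to H^0(\mathcal O(n))$. Hence the coefficients of $L$ form a basis. As $n$ is even, $L\mapsto\lambda^n\overline{L(-1/\bar\lambda)}$ is an antilinear involution of the line $\mathbb CL$. Its fixed points are the solutions of (5). $\square$

**Lemma 2.2.** *Let $Y\subset M$ and $Y'\subset M'$ be analytic Cauchy surfaces. An analytic diffeomorphism $\varphi:Y\to Y'$ taking an adapted framing to an adapted framing extends uniquely to a hypercomplex isomorphism near $Y$.*

**Proof.** The submanifold $Y\times\mathbb{CP}^1$ of the twistor space is analytic and generic in the sense of CR geometry. Its $(0,1)$-bundle is spanned by $L(\lambda)$ and $\partial_{\bar\lambda}$, so $\varphi\times\mathrm{id}$ is an analytic CR diffeomorphism.

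Analytic CR functions on a generic analytic submanifold have unique holomorphic extensions [BER, §1.7]. Thus $\varphi\times\mathrm{id}$ extends to a biholomorphism $\Phi$ of neighbourhoods. By uniqueness, $\Phi$ commutes with the real structures and with projection to $\mathbb{CP}^1$. It sends twistor lines near $Y$ to real sections near twistor lines of $M'$, and these are again twistor lines. So $\Phi=\tilde\varphi\times\mathrm{id}$, where $\tilde\varphi$ is holomorphic for every $I_\lambda$. Finally, an $I$-holomorphic map is determined by its restriction to $Y$. $\square$

### 2.3 Dual description

Let $\alpha^j,\beta^j$ be the coframe dual to a Lax frame $a_j,b_j$. The annihilator of $\mathcal D_\lambda$ is spanned by

$$
\eta^j=\beta^j+\lambda\alpha^j .
$$

The following lemma carries closed forms off a Cauchy surface. For $N=1$ and $p=2$ the idea appears in [H2, §7].

**Lemma 2.3.** *Let $Y=\{t=0\}$ for an analytic normalised Lax frame. Let $\sigma(\lambda)$ be a closed analytic $p$-form on $Y$, polynomial in $\lambda$ of degree at most $p$, with $\iota_L\sigma=0$. Then $\sigma$ has a unique closed analytic extension $\hat\sigma(\lambda)$ near $Y$ which is annihilated by $\mathcal D_\lambda$. This extension is a combination of products $\eta^{j_1}\wedge\dots\wedge\eta^{j_p}$ with coefficients independent of $\lambda$.*

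**Proof.** Complexify $M$ and $Y$, so that $\mathcal D_\lambda$ becomes a holomorphic foliation. Near $(y,\lambda_0)$ choose independent first integrals $w^1,\dots,w^n$ of this foliation, holomorphic also in $\lambda$. Since $Y$ is a Cauchy surface, they restrict to a complete set of first integrals of $L(\lambda)$.

The form $\sigma$ is closed and annihilated by $L$. It is therefore a combination of products of the $dw^i$, with coefficients depending only on $(w,\lambda)$. The same expression defines an extension. Every closed form annihilated by $\mathcal D_\lambda$ has such an expression, so the extension is unique. Near $\lambda=\infty$ apply this argument to $\lambda^{-p}\sigma$.

By uniqueness and compactness of $\mathbb{CP}^1$, these extensions patch on a neighbourhood of $y$ independent of $\lambda$. Liouville's theorem shows that $\hat\sigma$ is a polynomial of degree at most $p$.

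A coefficient $f(\lambda)$ of $\hat\sigma$ in the $\eta^j$ is found by evaluating on $p$ of the $b_j$, so it is a polynomial. Evaluation on the corresponding $a_j$ gives $\lambda^pf(\lambda)$, which has degree at most $p$. Hence $f$ is independent of $\lambda$. $\square$

### 2.4 Local coordinate representation

In this subsection all objects are holomorphic, and the reality conditions are dropped. Write $\partial_k=\partial/\partial t_k$ and $\partial_0=0$.

**Proposition 2.1.** *Near $\mathcal Y=\{t=0\}$, a normalised Lax frame has a unique expression on $\mathcal Y\times\mathbb C^{n-1}$ of the form*

$$
a_j=\partial_j-X_j\quad(0\le j<n),\qquad b_{k-1}=\partial_k\quad(1\le k<n),\qquad b_{n-1}=X_n, \tag{7}
$$

*with the $X_j(t)$ tangent to $\mathcal Y$. For vector fields of this form, (2) is equivalent to (1).*

**Proof.** The fields $b_0,\dots,b_{n-2}$ commute, by the $\lambda^2$ term of (2). Flowing along them from $\mathcal Y$ gives the coordinates (7).

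By (6), equation (2) is equivalent to $[P_k,P_l]=0$ for $0\le k,l<n$, where now $P_k=\partial_k-B_k$. The equations involving $P_0$ are (1). The others read

$$
\partial_kB_l-\partial_lB_k=[B_k,B_l]. \tag{8}
$$

It remains to derive (8) from (1). Write $\lambda^{-k}L=B_k+C_k$, where $C_k$ contains the negative powers of $\lambda$. Let a subscript $+$ denote the polynomial part. Then (1) gives

$$
\partial_kB_l-\partial_lB_k=\big([B_k,\lambda^{-l}L]+[\lambda^{-k}L,B_l]\big)_+
=\big([B_k,B_l]-[C_k,C_l]\big)_+=[B_k,B_l].\qquad\square
$$

**Example.** For $N=1$ the system is

$$
\partial_tX_0=[X_1,X_0],\qquad\partial_tX_1=[X_2,X_0],\qquad\partial_tX_2=0 .
$$

Take $X_0=g_t\partial_x-h_t\partial_z$, $X_1=-g_y\partial_x+h_y\partial_z$ and $X_2=-\partial_y$. With $\{u,v\}=u_tv_y-u_yv_t$, the equations become

$$
g_{tt}+\{g_x,g\}+\{h,g_z\}=0,\qquad h_{tt}+\{h_x,g\}+\{h,h_z\}=0 .
$$

This is the evolution system of [GS].

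## 3 Integrable Description

### 3.1 Lax equations

**Proposition 3.1.** *For arbitrary holomorphic vector fields $X_0,\dots,X_n$ on a complex manifold $\mathcal Y$, the system (1) has a unique holomorphic solution near $\mathcal Y\times\{0\}$ with these initial values.*

**Proof.** Put $Q_k(L)=[B_k,L]=-[C_k,L]$. The two expressions show that $Q_k(L)$ is a polynomial of degree less than $n$. So each equation of (1) is a first-order Cauchy–Kovalevskaya system for the components of the $X_j$.

Let $\delta_k$ denote variation in the direction $Q_k(L)$. The calculation proving (8) gives $\delta_kB_l-\delta_lB_k=[B_k,B_l]$. The Jacobi identity then yields

$$
\delta_k\delta_lL-\delta_l\delta_kL=[[B_k,B_l],L]+[B_l,[B_k,L]]-[B_k,[B_l,L]]=0. \tag{9}
$$

Suppose that the first $r-1$ equations have been solved on $t_r=\dots=t_{n-1}=0$. Solve the $r$-th by the Cauchy–Kovalevskaya theorem, with $t_1,\dots,t_{r-1}$ as additional variables. For $k<r$ put $E_k=\partial_kL-Q_k(L)$. By (9),

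$$
\partial_rE_k=Q_r'(L)E_k,
$$

where $Q_r'(L)$ is the linearisation of $Q_r$. This linear system has zero initial data, so $E_k=0$. Induction gives a solution, which is unique at each step. Local solutions patch by uniqueness. $\square$

### 3.2 General solution

**Theorem 3.1.** *Let $Y$ be a manifold of dimension $2N+1$.*

1. *Every analytic framing of $Y$ is induced on $\{t=0\}$ by a unique germ of a normalised Lax frame on a $4N$-manifold $M$. Its complexification is given by (7) and the solution of (1). In particular $M$ is hypercomplex.*
2. *Every point of a hypercomplex manifold lies on an oriented analytic Cauchy surface. Every such surface has an analytic adapted framing, unique up to a nowhere-zero real function. Near the surface, the manifold is isomorphic to the one which this framing generates.*
3. *A smooth framing is induced by a smooth normalised Lax frame only if it is analytic for some analytic structure on $Y$.*

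**Proof.** *Part 1.* Extend the framing holomorphically to a complexification $\mathcal Y$ of $Y$. Propositions 3.1 and 2.1 give a unique holomorphic normalised Lax frame on a neighbourhood $\mathcal M$ of $Y\times\{0\}$ in $\mathcal Y\times\mathbb C^{n-1}$.

On the conjugate complex manifold put

$$
a_j'=(-1)^{j+1}\bar b_{n-1-j},\qquad b_j'=(-1)^j\bar a_{n-1-j},\qquad t_k'=(-1)^{k+1}\bar t_{n-k}.
$$

These satisfy the first two equations of (4). They also satisfy (2), because

$$
D_j'(\lambda)=(-1)^{j+1}\lambda\,\overline{D_{n-1-j}(-1/\bar\lambda)} .
$$

Moreover $X_j'=(-1)^j\bar X_{n-j}$. By (5), conjugation on $\mathcal Y$ identifies the initial values of the two frames.

By uniqueness, this conjugation extends near $Y$ to an antiholomorphic map carrying $(a,b,t)$ to $(a',b',t')$. Its square is the identity, again by uniqueness. Its fixed set $M$ is a real $2n$-manifold on which (2), (3) and (4) hold, and $M\cap\{t=0\}=Y$. Any other analytic solution agrees with this one, by complexification.

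*Part 2.* A small analytic submanifold tangent to a generic subspace is a Cauchy surface. On an oriented analytic Cauchy surface, Lemma 2.1 gives an analytic real line bundle of adapted frames. Choose an analytic volume form. Since $n+1$ is odd, each fibre contains exactly one frame of volume $+1$. This gives an adapted framing, and Lemma 2.2 gives the isomorphism.

*Part 3.* Let $\theta$ be a real one-form with constant components in a smooth Lax frame. By (2), $d\theta(D_i,D_j)=0$, so $d\theta$ has type $(1,1)$ for every $I_\lambda$. The same holds for $d(I\theta)$.

These conditions form a linear system for $\theta$ whose coefficients are analytic in the analytic structure of the hypercomplex manifold. Its symbol is injective. Indeed, let $\xi\ne0$ be real. If $\xi\wedge\theta$ has type $(1,1)$ for both $I$ and $J$, then

$$
\theta\in\langle\xi,I\xi\rangle\cap\langle\xi,J\xi\rangle=\mathbb R\xi .
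$$

In the same way $I\theta\in\mathbb R\xi$, so $\theta=0$.

Elliptic regularity now shows that the frame is analytic. Since $dt_k=\alpha^k+\beta^{k-1}$, so are $t$, its zero set and the induced framing. An analytic framing determines the analytic structure through its flows, so uniqueness in part 1 also holds among smooth solutions. $\square$

Part 3 is a real restriction. On a connected manifold it excludes every framing whose brackets vanish on an open set without vanishing identically.

The freedom in choosing the Cauchy surface can be used to obtain a normal form. Give $\mathbb C^n$ its standard complex structure $I$ and coordinates $(f_1,\dots,f_{n-1},z)$. Let $Y_0=\{\operatorname{Im}f_k=0\}\cong\mathbb R^{n-1}\times\mathbb C$.

**Corollary 3.1.** *Germs at $0$ of hypercomplex structures $(I,J,IJ)$ having $Y_0$ as a Cauchy surface correspond bijectively to germs of analytic framings of $Y_0$ with*

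$$
X_0=e^{i\phi}\partial_{\bar z},\qquad\phi\text{ real},
$$

*taken up to overall sign. Every hypercomplex germ is isomorphic to one of these.*

**Proof.** For an adapted framing, $X_0$ has type $(0,1)$ and is tangent to $Y_0$. It is thus a multiple of $\partial_{\bar z}$, and the stated form fixes the real scale up to sign.

Conversely, such a framing generates a manifold $M$. The functions $f_k,z$ on $Y_0$ are CR, so they extend to $I$-holomorphic coordinates on $M$. Two structures with the same framing are related by the map of Lemma 2.2. That map is holomorphic and fixes $Y_0$, so it is the identity.

Finally, any generic subspace spans $T_xM$ over $\mathbb C$, so it equals $T_0Y_0$ in suitable holomorphic coordinates. $\square$

The data are $\phi$ and the $n-1$ real vector fields equivalent to $X_1,\dots,X_{n-1}$. They comprise

$$
1+(n-1)(n+1)=4N^2
$$

arbitrary analytic functions of $2N+1$ variables, subject only to linear independence of the framing. The remaining freedom is a change of holomorphic coordinates, which involves functions of $2N$ variables. For $N=1$ this is the count of [GS].

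**Example.** Let $Y$ be any two-step nilpotent Lie group of dimension $2N+1$, with a left-invariant framing $L$. Then $L+\sum_kt_k[B_k,L]$ solves (1) exactly, since the added terms are central.

### 3.3 Reductions

In four dimensions, divergence-free framings give hyperKähler metrics [AJS, MN]. In higher dimensions they give a larger class. Recall that the Obata connection $\nabla$ is the unique torsion-free connection preserving $I,J,K$.

**Proposition 3.2.** *The manifold generated by $L$ has Obata holonomy in $SL(N,\mathbb H)$ near $Y$ if and only if the $X_j$ preserve a common analytic volume form on $Y$.*

**Proof.** The connection acts by the same matrix on the $\alpha^j$ and on the $\beta^j$. Hence $\Theta(\lambda)=\eta^0\wedge\dots\wedge\eta^{n-1}$ satisfies $\nabla\Theta=\tau\otimes\Theta$, with $\tau$ independent of $\lambda$. By (3), $\tau$ is real. The holonomy lies in $SL(N,\mathbb H)$ precisely when $\tau$ is exact.

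Let $\xi^j$ be the coframe of $Y$ dual to $X_j$. On $Y$ we have $\eta^j=\xi^{j+1}-\lambda\xi^j$, and so

$$
\Theta|_Y=\iota_L(\xi^0\wedge\dots\wedge\xi^n).
$$

If $\tau=-d\log f$ with $f>0$, then $f\Theta$ is parallel, hence closed. Thus $L$ preserves $f\,\xi^0\wedge\dots\wedge\xi^n$, which is a constant multiple of a real volume form.

Conversely, suppose $L$ preserves $\mu$. Lemma 2.3 extends $\iota_L\mu$ to a closed form $f\Theta$, with $f$ nowhere zero and independent of $\lambda$. Since $\nabla$ is torsion-free, closure at $\lambda=0$ and $\lambda=\infty$ says that the $(0,1)$ and $(1,0)$ parts of $df/f+\tau$ vanish. Hence $\tau=-d\log|f|$. $\square$

We turn to hyperKähler metrics. Let $Y$ have an analytic volume form $\mu$. For real two-forms $\omega_1,\omega_2,\omega_3$ on $Y$, define $\omega(\lambda)$ and $L(\lambda)$ by

$$
\omega(\lambda)=(\omega_2+i\omega_3)-2i\lambda\omega_1+\lambda^2(\omega_2-i\omega_3),\qquad
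\iota_L\mu=\omega(\lambda)^N. \tag{10}
$$

The usual algebraic constraint $\omega(\lambda)^{N+1}=0$ holds automatically, because $\dim Y=2N+1$. Contracting it with an arbitrary vector gives $\iota_L\omega=0$. Also $\lambda^2\overline{\omega(-1/\bar\lambda)}=\omega(\lambda)$, so the coefficients of $L$ satisfy (5).

Call the triple **regular** if these coefficients are everywhere independent. Call it **positive** if, in addition, the matrix

$$
h_{ij}=(\omega_2+i\omega_3)(X_{i+1},\bar X_j),\qquad 0\le i,j<n, \tag{11}
$$

is positive definite. The proof below, applied to constant forms, shows that $h$ is Hermitian for every regular triple. Both conditions are therefore pointwise and open. Neither depends on $\mu$.

**Theorem 3.2.** *Every regular analytic triple of closed two-forms on $Y$ is the restriction of the Kähler forms of a unique germ of a pseudo-hyperKähler $4N$-manifold having $Y$ as a Cauchy surface. The metric is positive definite if and only if the triple is positive. Conversely, the Kähler forms restrict to a regular triple on every Cauchy surface.*

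*In the coordinates (7), the restrictions to the level sets of $t$ obey the closed polynomial system*

$$
\partial_k\omega=d(\iota_{B_k}\omega),\qquad \iota_L\mu=\omega^N. \tag{12}
$$

**Proof.** Generate $M$ from the framing (10). By Lemma 2.3, $\omega$ extends to a closed form

$$
\hat\omega(\lambda)=\tfrac12\sum\varepsilon_{ij}\,\eta^i\wedge\eta^j,
$$

with $\varepsilon$ skew and independent of $\lambda$. On $Y$ we have $\varepsilon_{ij}=\omega(0)(X_{i+1},X_{j+1})$. This matrix is invertible, since $\omega(0)$ has kernel spanned by $X_0$.

By uniqueness, $\hat\omega$ has the same reality property as $\omega$. It is therefore built as in (10) from real closed forms $\hat\omega_1,\hat\omega_2,\hat\omega_3$. Define a symmetric tensor by

$$
g(a_i,a_j)=g(b_i,b_j)=0,\qquad g(a_i,b_j)=-\tfrac12\varepsilon_{ij}.
$$

Evaluation on the frame gives

$$
g(I\cdot,\cdot)=\hat\omega_1,\qquad g(J\cdot,\cdot)=\hat\omega_2,\qquad g(K\cdot,\cdot)=\hat\omega_3 .
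$$

So $g$ is real, nondegenerate near $Y$, and Kähler for $I$, $J$ and $K$. Along $Y$, equations (3) and (5) give

$$
g(b_i,\bar b_j)=\tfrac12(-1)^j\varepsilon_{i,n-1-j}=\tfrac12h_{ij},
$$

which determines the signature.

For the converse, consider any pseudo-hyperKähler manifold. Its form $\omega(\lambda)$ annihilates $\mathcal D_\lambda$ and is nondegenerate on $T_cM/\mathcal D_\lambda$. On a Cauchy surface it thus has rank $n$, with kernel spanned by an adapted framing $L'$. The vector $L$ of (10) is a nowhere-zero multiple of $L'$. The factor is holomorphic on $\mathbb{CP}^1$, hence independent of $\lambda$. So the triple is regular and $L$ is adapted. Uniqueness now follows from Lemmas 2.2 and 2.3.

It remains to prove (12). The form $\hat\omega$ is closed and annihilated by $P_k=\partial_k-B_k$, so $\mathcal L_{P_k}\hat\omega=0$. Restriction to the level sets gives the first equation. Next, (1) implies

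$$
\partial_k\operatorname{div}L=B_k(\operatorname{div}L)-L(\operatorname{div}B_k).
$$

This system is linear and homogeneous in the functions $\operatorname{div}X_j$. They vanish initially, because $\omega^N$ is closed, and hence for all $t$. It follows that $\iota_L\mu$ and $\omega^N$ both solve $\partial_k\sigma=\mathcal L_{B_k}\sigma$. They agree at $t=0$, and therefore everywhere. $\square$

For $N=1$, the extension of closed triples is discussed by Bryant [Br2].

The normal form of Corollary 3.1 is now especially simple. By Darboux's theorem we may take $\Omega=\omega_2+i\omega_3$ to be constant on $\mathbb C^n$. The only remaining datum is $\omega_1|_{Y_0}$, which may be any closed analytic two-form making the triple regular. Indeed, the extension of $\Omega|_{Y_0}$ is holomorphic and agrees with $\Omega$ on $Y_0$, so it equals $\Omega$. A closed two-form on $Y_0$ depends on $2N$ functions of $2N+1$ variables. This identifies the free functions counted in [Br1].

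### 3.4 Conservation laws

Suppose that $Y$ is closed and $\omega=dA$, where $A=A_0+\lambda A_1+\lambda^2A_2$ is taken modulo exact forms. The system (12) is induced by

$$
\partial_kA=\iota_{B_k}\omega=-\iota_{C_k}\omega. \tag{13}
$$

Define functionals $H_k$ by expanding the generalised helicity [AK]:

$$
H(\lambda)=\frac1{N+1}\int_YA\wedge(dA)^N=\sum_{k=1}^{n+3}H_k\lambda^{k-1}.
$$

The functional derivatives $\delta\Phi/\delta A_i$ of a functional $\Phi$ are divergence-free vector fields. Put $\nabla\Phi=\sum_i\lambda^{-i-1}\,\delta\Phi/\delta A_i$, and define

$$
\{\Phi,\Psi\}=\operatorname{Res}_{\lambda=0}\int_YA([\nabla\Phi,\nabla\Psi])\,\mu .
$$

This is the Lie–Poisson bracket of $\lambda^{-1}\mathfrak g[\lambda^{-1}]/\lambda^{-4}\mathfrak g[\lambda^{-1}]$, where $\mathfrak g$ is the algebra of divergence-free fields.

**Proposition 3.3.** *All the $H_l$ are conserved by (13). For $1\le k\le n-1$, the $k$-th flow is $\partial_k\Phi=\{H_k,\Phi\}$.*

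**Proof.** Integration by parts gives

$$
\delta H(\lambda)=\int_Y\delta A\wedge\omega^N=\int_Y\delta A(L)\,\mu .
$$

For $\delta A=\iota_{B_k}\omega$ this vanishes, because $\iota_L\omega=0$.

The same formula shows that $\nabla H_k=C_k$ modulo $\lambda^{-4}$. For divergence-free $u,v$ we have $\int A([u,v])\mu=-\int\omega(u,v)\mu$. Therefore

$$
\{H_k,\Phi\}=-\operatorname{Res}\int_Y\omega(C_k,\nabla\Phi)\,\mu
=\operatorname{Res}\int_Y(\partial_kA)(\nabla\Phi)\,\mu=\partial_k\Phi.\qquad\square
$$

### 3.5 Global initial data

Since the conditions on the data are open, their global existence can be settled by convex integration.

**Theorem 3.3.** *A closed oriented $(2N+1)$-manifold $Y$ is a Cauchy surface in a hyperKähler manifold if and only if it is parallelizable. In that case, for any $c_1,c_2,c_3\in H^2(Y,\mathbb R)$, there is a hyperKähler metric on $Y\times\mathbb R^{2N-1}$ with Kähler classes $c_1,c_2,c_3$ and Cauchy surface $Y\times\{0\}$.*

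**Proof.** Necessity follows from Lemma 2.1, as in part 2 of Theorem 3.1.

For sufficiency, consider the relation on maps $f:Y\to\mathbb H^N$ which requires $df(T_yY)$ to span $\mathbb H^N$ over $\mathbb C$ for every $I_\lambda$. It is open. It forces $df$ to be injective: the determinant of any $n$ vectors is a section of $\mathcal O(n)$ and so has a zero. A parallelization, together with a fixed generic subspace, gives a formal solution.

We check that the relation is ample. Fix $df$ on a hyperplane, with image $W$, and let $v$ be the image of a transverse vector. Suppose some $v_0$ is admissible, and apply Lemma 2.1 to $W+\mathbb Rv_0$. The map $W_c\to\mathbb H_c^N/\mathcal D_\lambda$ is an isomorphism unless $L(\lambda)\in W_c$. This happens for only finitely many $\lambda$, since the coefficients of $L$ do not all lie in $W_c$.

At each exceptional $\lambda$ the image is an $I_\lambda$-complex hyperplane. The admissible vectors $v$ are exactly those avoiding these finitely many subspaces of real codimension two. They form a connected set whose convex hull is $\mathbb H^N$, as required.

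Gromov's theorem says that an open ample first-order relation with a formal solution has a genuine solution [EM, §18.4]. Give $Y$ an analytic structure and metric, and approximate such a solution in $C^1$ by an analytic one. By Theorem 3.2, the flat Kähler forms pull back to a positive triple $\omega_i^0$ of exact forms.

Let $\gamma_i$ be the harmonic representative of $c_i$, which is analytic. By openness and compactness, the triple $R\omega_i^0+\gamma_i$ is positive for large $R$. Theorem 3.2 extends it to a hyperKähler metric. The submersion $t$ trivialises the normal bundle of $Y$, so a tubular neighbourhood is diffeomorphic to $Y\times\mathbb R^{2N-1}$. $\square$

## 4 Comments

The dimension $2N+1$ is the one in which each $\mathcal D_\lambda$ meets the initial surface in a line. A line field is always integrable, and this is why no constraints appear. In four dimensions such a surface happens to be a hypersurface, and a single time suffices. In general the other $2N-1$ generators of $\mathcal D_\lambda$ supply the commuting flows.

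The solutions have been constructed only for small $t$, and no completeness is asserted. It would be interesting to recognise from the framing when the flows exist globally. For left-invariant framings of a Lie group, (1) reduces to ordinary differential equations of Lax type, which should be the first case to study.

## Appendix

The same initial surfaces carry free data for quaternionic Kähler metrics. Let $Q\to Y$ be an analytic oriented Euclidean bundle of rank three with an analytic metric connection. In a local oriented orthonormal frame its curvature is a triple $F_1,F_2,F_3$. Regularity of this triple is independent of the frame, since a rotation acts on $\lambda$ by a Möbius transformation.

We use two published results.

* An integrable analytic CR manifold embeds generically in a complex manifold [AF].
* Let $Z$ be a complex contact $(2N+1)$-manifold, $N\ge2$, with a free antiholomorphic involution preserving the contact distribution. The invariant rational curves transverse to this distribution, with normal bundle $\mathcal O(1)^{2N}$, form a pseudo-quaternionic Kähler manifold of nonzero scalar curvature. This construction locally inverts the twistor construction, with the contact distribution horizontal for the Levi-Civita connection, and determines the metric up to a constant [L].

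**Theorem A.1.** *Let $N\ge2$, and suppose that the curvature of $Q$ is regular. Near each of its points, $Y$ is a Cauchy surface in a pseudo-quaternionic Kähler $4N$-manifold of nonzero scalar curvature whose bundle of imaginary quaternions restricts to $Q$, with its connection. The germ is unique up to constant rescaling of the metric. The metric is definite precisely when the matrix (11) of the curvature triple is definite. Conversely, every Cauchy surface in such a manifold inherits a connection with regular curvature.*

**Proof.** Let $S$ be the unit sphere bundle of $Q$, with fibre coordinate $\lambda$. Its horizontal distribution is annihilated by a form $\vartheta=d\lambda+A(\lambda)$, where $A$ is a quadratic polynomial of one-forms on $Y$. Modulo $\vartheta$, the form $d\vartheta$ is a nonzero constant multiple of $F(\lambda)$, defined as in (10).

Let $L$ be the framing determined by $F$, and put

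$$
\hat L=L-A(L)\,\partial_\lambda,\qquad\mathcal V=\langle\hat L,\partial_{\bar\lambda}\rangle .
$$

The two generators commute. Also $\mathcal V\cap\overline{\mathcal V}=0$, since $L(\lambda)$ and $L(-1/\bar\lambda)$ are independent. So $\mathcal V$ is an integrable analytic CR structure, and $S$ embeds generically in a complex $(n+1)$-manifold $Z$. Locally, $Z$ is the leaf space of $\mathcal V$ in the complexification of $S$.

For $v\in\mathcal V$ we have $\vartheta(v)=0$ and $\iota_vd\vartheta\equiv0$ modulo $\vartheta$. Hence $\ker\vartheta$ descends to a holomorphic hyperplane distribution on $Z$. It is contact because $F(\lambda)$ has rank $n$. The antipodal map of $S$ extends near $S$ to a free antiholomorphic involution preserving this distribution.

Each fibre $S_y$ is an invariant rational curve, transverse to the distribution because $\vartheta(\partial_\lambda)=1$. Its normal bundle is $(T_yY)_c/L(\lambda)$. This is $\mathcal O(1)^n$, since at a point every framing is linearly equivalent to the flat one of section 2.2.

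We thus obtain a pseudo-quaternionic Kähler manifold $M$. The map $y\mapsto S_y$ embeds $Y$ in $M$ as a Cauchy surface, because $(T_yY)_c$ injects into the sections of the normal bundle and generates each of its fibres. By construction, the twistor fibration and its horizontal distribution restrict to the given ones on $S$.

On any pseudo-quaternionic Kähler manifold of nonzero scalar curvature, the curvature of the bundle of imaginary quaternions is a nonzero constant times the triple of local Kähler forms. The pointwise calculations of Theorem 3.2 therefore give the signature statement and the converse.

They also show that any extension of $(Y,Q)$ induces the CR structure $\mathcal V$ and the distribution $\ker\vartheta$ on $S$. Unique holomorphic extension, as in Lemma 2.2, identifies the twistor spaces of two extensions near $S$, together with their real and contact structures. The metrics then agree up to a constant. $\square$

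## References

[AF] A. Andreotti and G. Fredricks, Embeddability of real analytic Cauchy–Riemann manifolds, *Ann. Scuola Norm. Sup. Pisa* 6 (1979), 285–304.

[AJS] A. Ashtekar, T. Jacobson and L. Smolin, A new characterization of half-flat solutions to Einstein's equation, *Commun. Math. Phys.* 115 (1988), 631–648.

[AK] V. I. Arnold and B. Khesin, *Topological Methods in Hydrodynamics*, Springer, 1998.

[AvM] M. Adler and P. van Moerbeke, Completely integrable systems, Euclidean Lie algebras, and curves, *Adv. Math.* 38 (1980), 267–317.

[BER] M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton, 1999.

[Bi] R. Bielawski, Complexification and hypercomplexification of manifolds with a linear connection, arXiv:math/0212175.

[Br1] R. L. Bryant, Recent advances in the theory of holonomy, arXiv:math/9910059.

[Br2] R. L. Bryant, Nonembedding and nonextension results in special holonomy, arXiv:1205.7023.

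[D] M. Dunajski, The twisted photon associated to hyper-Hermitian four-manifolds, arXiv:math/9808137.

[DS] C. Devchand and A. Spiro, On pseudo-hyperkähler prepotentials, arXiv:1502.07588.

[EM] Y. Eliashberg and N. Mishachev, *Introduction to the h-Principle*, AMS, 2002.

[GS] J. D. E. Grant and I. A. B. Strachan, Hypercomplex integrable systems, arXiv:solv-int/9808019.

[H1] N. J. Hitchin, Hypercomplex manifolds and the space of framings, in *The Geometric Universe*, Oxford, 1998.

[H2] N. J. Hitchin, Higgs bundles and diffeomorphism groups, arXiv:1501.04989.

[HKLR] N. J. Hitchin, A. Karlhede, U. Lindström and M. Roček, Hyperkähler metrics and supersymmetry, *Commun. Math. Phys.* 108 (1987), 535–589.

[J] D. Joyce, Explicit construction of self-dual 4-manifolds, *Duke Math. J.* 77 (1995), 519–552.

[K] K. Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, *Ann. of Math.* 75 (1962), 146–162.

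[L] C. LeBrun, Quaternionic-Kähler manifolds and conformal geometry, *Math. Ann.* 284 (1989), 353–376.

[MN] L. J. Mason and E. T. Newman, A connection between the Einstein and Yang–Mills equations, *Commun. Math. Phys.* 121 (1989), 659–668.

[MOP] S. Marchiafava, L. Ornea and R. Pantilie, Twistor theory for CR quaternionic manifolds and related structures, arXiv:0905.1455.

[MP] S. Marchiafava and R. Pantilie, Twistor theory for co-CR quaternionic manifolds and related structures, arXiv:1106.5431.

[S] S. Salamon, Differential geometry of quaternionic manifolds, *Ann. Sci. École Norm. Sup.* 19 (1986), 31–55.

[T] K. Takasaki, An infinite number of hidden variables in hyper-Kähler metrics, *J. Math. Phys.* 30 (1989), 1515–1521.

[W] R. S. Ward, Completely solvable gauge-field equations in dimension greater than four, *Nucl. Phys. B* 236 (1984), 381–396.
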